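# The Congruences of a Format: A Classification of Compositional Weak Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A congruence format guarantees that a given semantics is compositional. We study the converse problem of finding all semantics that are compositional for a given format. Consider any preorder on processes that includes weak bisimilarity and is a precongruence for the simply WB cool format. We prove that on finite-state processes it is a nested simulation preorder, the inverse or kernel of one, or weak bisimilarity itself. The same classification holds for delay, η-, quasi-branching and branching bisimilarity, each with a matching format, and for strong bisimilarity with the tyft/tyxt format. For the stability-respecting branching bisimulation format of Fokkink, van Glabbeek and Luttik we determine, on finite-state processes, the coarsest precongruence inside every preorder that includes quasi-branching bisimilarity. No such list exists once divergence is observed. That format has continuum many congruences between weakly divergence-preserving and stability-respecting branching bisimilarity, all different on finite-state processes.

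**1998 ACM Subject Classification:** F.3.2 Operational semantics, F.4.1 Modal logic

## 1 Introduction

A weak semantics compares the states of labelled transition systems while abstracting from the internal action $\tau$. Van Glabbeek [10] ordered a large number of such semantics into a spectrum. To support compositional reasoning, a semantics must be a congruence, or a precongruence, for the operators of the language at hand.

Congruence formats establish this property from the shape of the transition rules. Bloom [3] and van Glabbeek [11] gave the *cool* formats for weak, delay, η- and branching bisimilarity. More liberal formats were derived by modal decomposition in [9, 7]. Fokkink, van Glabbeek and Luttik [8] extended this work to stability and divergence. They found that a single format serves three different equivalences, and they set the goal of treating every semantics in the spectrum that has reasonable congruence properties.

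All these results start from a semantics that is already known. They do not tell which semantics a format serves altogether, or whether useful ones have been overlooked. Exhaustive lists of congruences are known in and near the linear-time region [16, 17]. To our knowledge, none reaches as far as bisimilarity.

Here we provide such lists. They consist of weak versions of the nested simulation preorders $\lesssim_n$ of Groote and Vaandrager [13], their inverses $\gtrsim_n$, their kernels $\simeq_n$, and bisimilarity $\approx$. These form a ladder, whose top $\simeq_0$ is the universal relation:

$$
\approx\ \subset\ \cdots\ \subset\ \simeq_2\ \subset\ \begin{matrix}\lesssim_2\\ \gtrsim_2\end{matrix}\ \subset\ \simeq_1\ \subset\ \begin{matrix}\lesssim_1\\ \gtrsim_1\end{matrix}\ \subset\ \simeq_0 . \tag{1}
$$

There are three main results.

1. **Classification** (Thm. 20). Take weak, delay, η-, quasi-branching or branching bisimilarity, with its matching format. Every precongruence for the format that includes this bisimilarity lies between a rung of (1) and the finitely observable part of that rung. On finite-state processes it therefore equals the rung. The precongruence need not be definable in any logic or by any game. Over an infinite alphabet, compositionality for three fixed operators suffices (Thm. 22).
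2. **Stability** (Thm. 19). For the format of [8], the coarsest precongruence inside any preorder that includes quasi-branching bisimilarity is, in the same sense, a rung of the ladder of nested *ready* simulations. The theorem says which rung it is.
3. **Divergence** (Thm. 27). Between two of the three congruences found in [8] there are continuum many others. All but countably many are undecidable on finite transition systems.

The first two results rest on one construction. Let $\varphi$ be a modal formula with fewer than $n$ nested negations, and let $s\lesssim_n r$. We show that the function "$r$ if $p\models\varphi$, and $s$ otherwise" is definable within the format, up to bisimilarity. So a precongruence that violates one such formula, on one pair of processes, must include all of $\gtrsim_n$. The difficulty is that an operator can never learn whether $\varphi$ holds. It can only collect candidate witnesses, and it must behave correctly also when they are wrong.

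## 2 Preliminaries

This section defines the nested weak simulations (Sect. 2.1), their modal characterisations (Sect. 2.2) and the formats (Sect. 2.3). It then shows that the rungs are distinct precongruences (Sect. 2.4).

### 2.1 Nested weak simulations

Fix a non-empty set $A$ of visible actions. We let $a$ range over $A$, and $\alpha,\beta$ over $A\cup\{\tau\}$. A *process* is a state of a labelled transition system (LTS) with these labels. Processes from different LTSs are compared in their disjoint union. A *semantics* is any preorder on the class of all processes that includes strong bisimilarity.

We write $\Rightarrow$ for the reflexive-transitive closure of $\xrightarrow{\tau}$. We write $p\xrightarrow{\hat\alpha}p'$ if $p\xrightarrow{\alpha}p'$, or if $\alpha=\tau$ and $p=p'$. Let $I(p)$ be the set of labels of the transitions of $p$. Then $p$ is *stable* if $\tau\notin I(p)$.

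**Definition 1.** There are five *plain modes* $w,d,\eta,qb,b$, ranged over by $\kappa$ and $\lambda$. Each has a *stable* variant $\kappa s$. We let $\mu$ range over all ten modes. A mode has a set of *moves*, and a move has a set of *results* from each process $p$, as follows.

| Modes | Move | Results from $p$ |
|---|---|---|
| all | $\varepsilon$ | $p_1$, where $p\Rightarrow p_1$ |
| $w$ | $a$ | $p_3$, where $p\Rightarrow p_1\xrightarrow{a}p_2\Rightarrow p_3$ |
| $d$ | $a$ | $p_2$, where $p\Rightarrow p_1\xrightarrow{a}p_2$ |
| $\eta$ | $a$ | $(p_1,p_3)$, where $p\Rightarrow p_1\xrightarrow{a}p_2\Rightarrow p_3$ |
| $qb$, $b$ | $a$ | $(p_1,p_2)$, where $p\Rightarrow p_1\xrightarrow{a}p_2$ |
| $b$ | $\tau$ | $(p_1,p_2)$, where $p\Rightarrow p_1\xrightarrow{\hat\tau}p_2$ |

The mode $\kappa s$ has the moves of $\kappa$, and also a move $B$ for each $B\subseteq A$. Its results from $p$ are the stable $p_1$ with $p\Rightarrow p_1$ and $I(p_1)\cap B=\emptyset$.

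**Definition 2.** A relation $\mathcal R$ is a *$\mu$-simulation* if, whenever $p\,\mathcal R\,q$, every result of a move from $p$ is related componentwise to some result of that move from $q$. The largest symmetric $\mu$-simulation is denoted $\approx_\mu$.

**Lemma 3.** $\mathcal R$ is a $\kappa$-simulation iff for all $p\,\mathcal R\,q$ and $p\xrightarrow{\alpha}p'$ there is a path $q\Rightarrow q_1\xrightarrow{\hat\alpha}q_2\Rightarrow q'$ with $p'\,\mathcal R\,q'$ such that:

- $p\,\mathcal R\,q_1$, if $\kappa=b$, or if $\alpha\neq\tau$ and $\kappa\in\{\eta,qb\}$;
- $q_2=q'$, if $\kappa=b$, or if $\alpha\ne\tau$ and $\kappa\in\{d,qb\}$.

It is a $\kappa s$-simulation iff moreover, whenever $p\,\mathcal R\,q$ with $p$ stable, $q\Rightarrow q'$ for some $q'$ with $p\,\mathcal R\,q'$ and $I(q')=I(p)$.

*Proof.* "If" follows by induction on the lengths of the $\tau$-paths in Def. 1. For "only if", take these paths to be empty, or of length one for $\varepsilon$. For the last clause use the move $A\setminus I(p)$. It yields a stable $q'$ with $I(q')\subseteq I(p)$, and the converse inclusion follows from $p\,\mathcal R\,q'$. ∎

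So $\approx_w$, $\approx_d$, $\approx_\eta$, $\approx_{qb}$ and $\approx_b$ are weak, delay, η-, quasi-branching and branching bisimilarity (cf. [12, 2]), and $\approx_{bs}$ is the stability-respecting branching bisimilarity of [8]. For the last two, note that an answer with $q_1=q_2$ relates $p'$ to $q$, by transitivity. Every $b$-simulation and every $\kappa s$-simulation is a $\kappa$-simulation.

**Definition 4.** Let $\lesssim^\mu_0$ be the universal relation, and $\lesssim^\mu_{n+1}$ the largest $\mu$-simulation included in the inverse $\gtrsim^\mu_n$ of $\lesssim^\mu_n$. Let ${\simeq^\mu_n}={\lesssim^\mu_n}\cap{\gtrsim^\mu_n}$. The *$\mu$-rungs* $R^\mu_\iota$ are

$$
R^\mu_{n^+}={\lesssim^\mu_n},\quad R^\mu_{n^-}={\gtrsim^\mu_n}\quad(n\ge1),\qquad R^\mu_{n}={\simeq^\mu_n}\quad(n\geq0),\qquad R^\mu_\infty={\approx_\mu}.
$$

We omit $\mu$ when it is clear. The identity is a simulation, and simulations are closed under union and composition. By induction on $n$ it follows that $\lesssim_n$ is a preorder and that ${\approx}\subseteq{\lesssim_{n+1}}\subseteq{\simeq_n}$.

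Every move starts with $\Rightarrow$. So if $p\Rightarrow p'$, each result from $p'$ is also a result from $p$. This gives a stuttering property.

**Lemma 5.** Let $q\Rightarrow z\Rightarrow q'$.

1. If $p\lesssim_n q$ and $p\lesssim_n q'$, then $p\lesssim_n z$.
2. If $q\lesssim_n p$ and $q'\lesssim_n p$, then $z\lesssim_n p$.

*Proof.* We apply simultaneous induction on $n$. The case $n=0$ is trivial.

For claim 1, the induction hypothesis for claim 2 gives $z\lesssim_{n-1}p$. Each result from $p$ is matched from $q'$, and hence from $z$. So ${\lesssim_n}\cup\{(p,z)\}$ is a simulation included in $\gtrsim_{n-1}$.

For claim 2, the induction hypothesis for claim 1 gives $p\lesssim_{n-1}z$. Each result from $z$ is a result from $q$, and hence is matched from $p$. So ${\lesssim_n}\cup\{(z,p)\}$ is a simulation included in $\gtrsim_{n-1}$. ∎

### 2.2 Modal characterisation

**Definition 6.** Let $\mathbb O^\mu_0=\emptyset$. The set $\mathbb O^\mu_{n+1}$ of finite formulas is given by

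$$
\varphi::=\top\ \mid\ \varphi\wedge\varphi\ \mid\ \langle M\rangle\vec\varphi\ \mid\ \neg\psi\qquad(\psi\in\mathbb O^\mu_n).
$$

Here $M$ is a move of $\mu$, and $\vec\varphi$ has the same length as the results of $M$. A process satisfies $\langle M\rangle\vec\varphi$ if some result of $M$ from it satisfies $\vec\varphi$ componentwise.

Let $p\,\overline R^\mu_{n^+}q$ if $q$ satisfies every formula of $\mathbb O^\mu_n$ that $p$ satisfies. Let $\overline R^\mu_{n^-}$ be the inverse of this relation, $\overline R^\mu_n$ its kernel, and $\overline R^\mu_\infty=\bigcap_n\overline R^\mu_n$. We call $\overline R^\mu_\iota$ the *finitely observable part* of $R^\mu_\iota$.

A process is *finitary* if each move has finitely many results from each of its reachable states. This covers all finite-state processes, and all finitely branching processes without reachable divergence. The following standard fact is proved in the appendix.

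**Theorem 7.** $R^\mu_\iota\subseteq\overline R^\mu_\iota$, and the two coincide on finitary processes.

### 2.3 Congruence formats

A *language* consists of a signature and a set of rules. Each argument of each function symbol is marked *liquid* or *frozen*. The rules have the form

$$
\frac{H}{f(x_1,\dots,x_k)\xrightarrow{\alpha}u},
$$

where $H$ is a set of premises $x_i\xrightarrow{\beta}y$ and $x_i\overset{\beta}{\nrightarrow}$. The variables $x_i$ and $y$ are all distinct, and no others occur in $u$. These are GSOS rules [5] without finiteness restrictions. As in [8], signatures and sets of rules may be infinite.

We allow arbitrary processes as extra constants. The transitions of closed terms are then determined by structural recursion. An occurrence in a term is *liquid* if the path to it passes through liquid arguments only. The *patience rule* for argument $i$ of $f$ has the single premise $x_i\xrightarrow{\tau}y$ and the conclusion $f(\vec x)\xrightarrow{\tau}f(\vec x)[y/x_i]$.

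**Definition 8.** Let $\mu$ be $\kappa$ or $\kappa s$. A language is in the format $\mathfrak F_\mu$ if it satisfies the following conditions.

1. It has a patience rule for each liquid argument, and frozen arguments do not occur in premises.
2. In each other rule, the premises on an argument $x_i$ take one of these forms:
   - (a) there are none;
   - (b) there is a single premise $x_i\xrightarrow{a}y$, and if $\kappa\in\{w,d\}$ then $x_i$ does not occur in $u$;
   - (c) only if $\kappa=b$: there is a single premise $x_i\xrightarrow{\hat\tau}y$;
   - (d) only if $\mu=\kappa s$: they include $x_i\overset{\tau}{\nrightarrow}$, and no positive one has the label $\tau$.
3. If $\kappa\in\{w,\eta\}$, the right-hand sides of premises have only liquid occurrences in $u$.

A rule that uses (c) abbreviates finitely many ordinary rules. Each premise $x_i\xrightarrow{\hat\tau}y$ is either replaced by $x_i\xrightarrow{\tau}y$, or deleted while $x_i$ is substituted for $y$.

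Apart from finiteness, $\mathfrak F_w$, $\mathfrak F_d$, $\mathfrak F_\eta$ and $\mathfrak F_{qb}$ are the simply WB, DB, HB and BB cool formats [3, 11]. So the usual format for branching bisimilarity is the one we match with quasi-branching bisimilarity. The format $\mathfrak F_b$ extends it by clause (c), which lets an operator see both ends of an optional $\tau$-step.

A *$\mu$-context* is a term $t(x)$ in one variable over a language in $\mathfrak F_\mu$. A semantics $\sqsubseteq$ is a *precongruence for $\mathfrak F_\mu$* if $p\sqsubseteq q$ implies $t(p)\sqsubseteq t(q)$ for all $\mu$-contexts. For a semantics $O$, define

$$
p\ O^{[\mu]}\ q\quad\text{iff}\quad t(p)\ O\ t(q)\ \text{ for all $\mu$-contexts }t .
$$

Languages can be joined by disjoint union, so contexts compose. Hence $O^{[\mu]}$ is the coarsest precongruence for $\mathfrak F_\mu$ that is included in $O$.

The formats of [9, 8] allow more general rules in a transition system specification (TSS), but they have the same precongruences.

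**Proposition 9.** A semantics is a precongruence for $\mathfrak F_{qbs}$ iff it is one for every complete standard TSS in the stability-respecting branching bisimulation format of [8]. The same holds for $\mathfrak F_{qb}$ and the branching bisimulation format of [9].

*Proof.* "If": Add the states of an LTS to a language as constants, and its transitions as rules without premises. The resulting TSS is stratified by term size, so it is complete. It is in the required format, with $\aleph$ marking the liquid arguments and $\Lambda$ universal.

"Only if": Let $P$ be such a TSS. We use two facts about its *ruloids*, which are derived rules $H/(t\xrightarrow{\alpha}u)$ of the shape above, but with an arbitrary term $t$ as source.

- The transitions of a closed instance of $t$ are exactly those obtained from the ruloids with source $t$ ([4]; see [8, Sect. 3.1]).
- The ruloids inherit the syntactic restrictions of the format ([9, Prop. 2] and [8, Sect. 4.2]).

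For a source without repeated variables, these restrictions say the following. Variables that occur $\aleph$-frozen have no premises. A ruloid with a positive $\tau$-premise is derived from patience rules alone. In other ruloids each variable satisfies (a), (b) or, for the format of [8], (d).

Introduce a function symbol $[t]$ for each term $t$ without repeated variables, up to renaming of variables. Its liquid arguments are the $\aleph$-liquid variables of $t$. Write the target of each ruloid as such a term applied to variables. The ruloids then form a language in $\mathfrak F_{qbs}$, respectively $\mathfrak F_{qb}$. By the first fact, relating $[t](\vec p)$ to $t(\vec p)$ gives a strong bisimulation. ∎

### 2.4 The rungs as precongruences

**Proposition 10.** Every $\mu$-rung is a precongruence for $\mathfrak F_\mu$.

*Proof.* Let $\mathcal R$ be a $\mu$-simulation. Let $\widehat{\mathcal R}$ be the least relation on closed terms that includes $\mathcal R$ on the process constants and is closed under the function symbols. We verify the conditions of Lem. 3 for all pairs $P\,\widehat{\mathcal R}\,Q$, by induction on $P$. For process constants they are given. So let $P=f(\vec P)$ and $Q=f(\vec Q)$.

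Suppose $\mu$ is a stable mode and $P$ is stable. Then each liquid $P_i$ is stable. By induction $Q_i\Rightarrow Q_i'$ with $P_i\,\widehat{\mathcal R}\,Q'_i$ and $I(Q_i')=I(P_i)$. Keep the frozen arguments. Patience gives $Q\Rightarrow f(\vec Q')$, and the same rules apply to $f(\vec Q')$ as to $P$.

Now let $P\xrightarrow{\alpha}P'$. If a patience rule is used, the answer of the argument lifts to $Q$ by patience. Otherwise we choose $Q_i\Rightarrow Q_i^1$ for each $i$, according to condition 2.

- In case (a), take $Q_i^1=Q_i$.
- In cases (b) and (c), take the process $q_1$ that induction provides for the premise.
- In case (d), take the stable process that induction provides. It satisfies the negative premises. Apply induction to $P_i\,\widehat{\mathcal R}\,Q_i^1$ for each positive premise.

Then $Q\Rightarrow f(\vec Q^1)$, and the rule applies to this term. We have $P_i\,\widehat{\mathcal R}\,Q_i^1$ except possibly in case (b) with $\kappa\in\{w,d\}$. There $x_i$ is absent from the target, and Lem. 3 asks nothing of $q_1$. Answers to premises have trailing $\tau$-steps only if $\kappa\in\{w,\eta\}$. By condition 3 and patience, these steps can be performed inside the target. This completes the required answer.

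So $\widehat{\mathcal R}$ is a $\mu$-simulation, and it is symmetric if $\mathcal R$ is. This settles $\approx_\mu$. By induction on $n$, the simulation $\widehat{\lesssim_{n+1}}$ is included in $\widehat{\gtrsim_n}\subseteq{\gtrsim_n}$, and hence in $\lesssim_{n+1}$. Finally, inverses and intersections of precongruences are precongruences. ∎

Fix $a\in A$, and define finite $\tau$-free processes by

$$
\ell_1=\mathbf 0,\qquad h_1=a.\mathbf 0,\qquad \ell_{n+1}=a.h_n,\qquad h_{n+1}=a.h_n+a.\ell_n .
$$

**Lemma 11.**

1. In a plain mode, $\ell_n\lesssim_nh_n$ and $h_n\not\lesssim_n\ell_n$ for all $n\geq1$. In a stable mode, $\ell_{n+1}\lesssim_n h_{n+1}$ and $h_{n+1}\not\lesssim_n\ell_{n+1}$. Hence the rungs of each mode are ordered exactly as in (1), already on finite $\tau$-free processes.
2. Every preorder $O\supseteq{\approx_\kappa}$ includes a largest $\kappa$-rung.

*Proof.* Claim 1. Let $\ell\lesssim_nh$. By Prop. 10, $a.h+a.\ell\lesssim_na.h$. So the identity together with $(a.h,\ a.h+a.\ell)$ is a simulation included in $\gtrsim_n$, and $a.h\lesssim_{n+1}a.h+a.\ell$.

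Conversely, for $\tau$-free processes, $a.h+a.\ell\lesssim_{n+1}a.h$ implies $\ell\lesssim_{n+1}h$. This gives $h\lesssim_n\ell$, and in a stable mode also $I(\ell)=I(h)$. The claim follows by induction, starting from $\ell_1$ and $h_1$.

Claim 2. First suppose $O$ includes both $\lesssim_n$ and $\gtrsim_n$, with $n\ge1$. Let $r\simeq_{n-1}s$ and $t=\tau.r+\tau.s$. By Prop. 10, $t\simeq_{n-1}\tau.r+\tau.r\approx r$. So the identity together with $(r,t)$ is a simulation included in $\gtrsim_{n-1}$. Hence $r\lesssim_nt$, and likewise $s\lesssim_nt$. Thus $r\,O\,t\,O\,s$, which shows ${\simeq_{n-1}}\subseteq O$.

If $O$ includes no $\simeq_n$, then $\approx_\kappa$ is the only rung it includes. Otherwise take the least such $n$. If $n=0$ we are done. If $n\geq1$, then $O$ includes at most one of $\lesssim_n$ and $\gtrsim_n$. That one, or else $\simeq_n$, is the largest rung in $O$. ∎

## 3 Conditionals

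This section proves the following theorem.

**Theorem 12.** Let $\mu$ be a mode, $\lambda$ a plain mode and $n\geq1$. Let $\varphi\in\mathbb O^\mu_n$ and $s\lesssim^\lambda_nr$. There is a $\mu$-context $K$ such that, for all processes $p$,

$$
K(p)\approx_\lambda r\ \text{ if }p\models\varphi,\qquad\qquad K(p)\approx_\lambda s\ \text{ if }p\not\models\varphi .
$$

We call the contexts constructed below *$\mu$-conditionals*. A conditional stores a growing tuple of derivatives of $p$ (Sect. 3.1). It also keeps a decision tree that says which process it represents, depending on properties of this tuple (Sect. 3.2). It never evaluates the tree. It only takes steps that are correct whatever the tree evaluates to (Sect. 3.3).

We first treat $\lambda=b$. Until the last paragraph of Sect. 3.3, $\lesssim_k$ means $\lesssim^b_k$, while moves and formulas are those of $\mu$.

### 3.1 Probes

An *instruction* is a pair $(i,M)$ of a positive integer and a move. Executing it on a tuple $\vec v$ of processes appends some result of $M$ from $v_i$. A *probe* for $m$-tuples is a finite sequence of instructions, each referring to an entry that is present when it is executed. The tuples that a probe can produce from $\vec v$ are its *outcomes* from $\vec v$.

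A *$k$-condition* is a finite set $c$ of pairs $(i,\psi)$ with $\psi\in\mathbb O_k$. It *holds* for $\vec v$ if $v_i\models\psi$ for some $(i,\psi)\in c$, and otherwise it *fails*. The only $0$-condition is $\emptyset$, which always fails. A condition on $m$-tuples is also read as a condition on longer tuples, so probing does not change its truth value.

**Lemma 13.** Let a $k$-condition $c$ hold for $\vec w$. There are a probe $E$, an outcome $\vec w'$ of $E$ from $\vec w$, and a $(k{-}1)$-condition $d$ such that:

1. $d$ fails for $\vec w'$;
2. for every $\vec v$, if $d$ fails for some outcome of $E$ from $\vec v$, then $c$ holds for $\vec v$.

*Proof.* It suffices to treat $c=\{(i,\psi)\}$. We use induction on $\psi$, for all $i$ and $\vec w$.

- For $\top$, take the empty probe and $d=\emptyset$.
- For $\neg\chi$, take the empty probe and $d=\{(i,\chi)\}$.
- For $\psi_1\wedge\psi_2$, apply induction to $\psi_1$ at $\vec w$, and then to $\psi_2$ at the outcome obtained. Concatenate the two probes and take the union of the two conditions.
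- For $\langle M\rangle\vec\psi$, start with the instruction $(i,M)$ and append a result from $w_i$ that satisfies $\vec\psi$. Then treat the formulas $\vec\psi$ at the new entries one after the other, as for a conjunction. ∎

### 3.2 Switches

**Definition 14.** A *switch of level $n+1$* is a process reachable from $r$ or $s$, called a *leaf*. For $1\le k\le n$, a *switch of level $k$* is a list

$$
F=[F_0,c_1,F_1,\dots,c_m,F_m]\qquad(m\ge0)
$$

of switches $F_i$ of level $k+1$ and $k$-conditions $c_i$. It must satisfy $u\lesssim_ku'$ whenever $u$ is a leaf of $F_i$, $u'$ is a leaf of $F_j$, and $i<j$.

A tuple $\vec v$ *selects* the largest index $j$ such that $c_j$ holds for $\vec v$, or the index $0$ if there is none. Continuing in $F_j$, it eventually selects an occurrence of a leaf. This leaf is denoted $F(\vec v)$.

Let $u_0,\dots,u_l$ be the leaves of a switch from left to right. Let $k_i$ be the level of the innermost list that contains both the occurrences $u_{i-1}$ and $u_i$. By transitivity and ${\lesssim_{k+1}}\subseteq{\lesssim_k}$, the requirements of Def. 14 amount to

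$$
u_0\lesssim_{k_1}u_1\lesssim_{k_2}\cdots\lesssim_{k_l}u_l. \tag{2}
$$

In particular, all leaves of a switch of level $k$ are related by $\simeq_{k-1}$.

We write $F\overset{\alpha}{\rightsquigarrow}G$ if the switches $F$ and $G$ differ only in their leaves, and $u\xrightarrow{\hat\alpha}u'$ for all corresponding leaves $u$ and $u'$. In that case $F(\vec v)\xrightarrow{\hat\alpha}G(\vec v)$ for all $\vec v$. The next lemma shows that a transition of the first leaf can be followed by the whole switch.

**Lemma 15.** Let $u$ be the first leaf of a switch $F$, and let $u\xrightarrow{\alpha}u'$. There are switches

$$
F=F^0\overset{\tau}{\rightsquigarrow}\cdots\overset{\tau}{\rightsquigarrow}F^m\overset{\alpha}{\rightsquigarrow}F'
$$

such that each $F^j$ has first leaf $u$, and $F'$ has first leaf $u'$.

*Proof.* Call $(z_0,\dots,z_i)$ a *chain* if it satisfies the first $i$ inequalities of (2). By induction on $i$ we construct a sequence of chains of the required form that starts with $(u_0,\dots,u_i)$. For $i=0$ it is the given transition.

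For $i>0$, go through the steps of the sequence for $i-1$, maintaining a last entry $y$, initially $u_i$. Consider a componentwise step $\vec z\xrightarrow{\hat\beta}\vec z'$, where $z_{i-1}\lesssim_{k_i}y$. As $\lesssim_{k_i}$ is a $b$-simulation, there is a path $y\Rightarrow y_1\xrightarrow{\hat\beta}y_2$ with $z_{i-1}\lesssim_{k_i}y_1$ and $z'_{i-1}\lesssim_{k_i}y_2$. By Lem. 5, $(\vec z,y')$ is a chain for each $y'$ on the path from $y$ to $y_1$.

So first let only the last entry move, from $y$ to $y_1$. Then take the step $(\vec z,y_1)\xrightarrow{\hat\beta}(\vec z',y_2)$, and continue with $y_2$. ∎

The leaf selected by the actual tuple need not be the first one. It can be brought to the front by probing.

**Example 16.** Let $n=2$, $s=a.a.\mathbf 0$ and $r=s+a.\mathbf 0$. In mode $w$, let $c=\{(1,\langle a\rangle\neg\psi)\}$ with $\psi\in\mathbb O_1$. Suppose $c$ holds for $(p)$, so that $[s,c,r]$ selects $r$. The transition $r\xrightarrow{a}\mathbf 0$ cannot be followed by this switch, because $a.\mathbf 0\not\lesssim_2\mathbf 0$.

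Execute $(1,a)$ and put $d=\{(2,\psi)\}$. On every outcome, from any process, the switch

$$
[\,[r],\ d,\ [s,c,r]\,]
$$

has the same value as the old one. From $p$ there is an outcome for which $d$ fails, and it selects the first leaf. Now the transition can be followed: the leaves $r,s,r$ move to $\mathbf 0,\ a.\mathbf 0,\ a.\mathbf 0$.

**Lemma 17.** Let $F$ be a switch of level $k$ and $\vec w$ a tuple. There are a probe $E$, an outcome $\vec w'$ of $E$ from $\vec w$, and a switch $G$ of level $\max(k-1,1)$ such that:

1. $G(\vec v')=F(\vec v)$ for every $\vec v$ and every outcome $\vec v'$ of $E$ from $\vec v$;
2. $\vec w'$ selects the first leaf of $G$;
3. every leaf of $G$ is a leaf of $F$.

*Proof.* We use downward induction on $k$. For $k=n+1$, take the empty probe and $G=[F]$.

Let $k\le n$ and $F=[F_0,c_1,F_1,\dots,c_m,F_m]$, and let $\vec w$ select the index $j$. Induction for $F_j$ gives a probe $E_1$, an outcome $\vec w_1$, and a switch $G_1$ of level $k$. Let $L$ be the list $G_1$ extended with $c_{j+1},F_{j+1},\dots,c_m,F_m$. The leaves of $G_1$ are leaves of $F_j$, so $L$ is a switch of level $k$. It has two properties.

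(i) $\vec w_1$ selects the first leaf of $L$. This is because it selects the first leaf of $G_1$, and $c_{j+1},\dots,c_m$ fail for it.

(ii) If $\vec v$ selects an index $i\geq j$ in $F$, then $L(\vec v_1)=F(\vec v)$ for each outcome $\vec v_1$ of $E_1$ from $\vec v$. For $i>j$, both sides equal $F_i(\vec v)$. For $i=j$, we have $L(\vec v_1)=G_1(\vec v_1)=F_j(\vec v)$.

If $j>0$, apply Lem. 13 to $c_j$ and $\vec w_1$. This yields $E_2$, $\vec w'$ and a $(k{-}1)$-condition $d$. If $j=0$, take $E_2$ empty, $\vec w'=\vec w_1$ and $d=\emptyset$. Let $E=E_1E_2$. In both cases $d$ fails for $\vec w'$, and we have:

(iii) If $d$ fails for an outcome of $E$ from $\vec v$, then $\vec v$ selects an index $i\ge j$ in $F$.

If $k=1$, then $d$ always fails, and $G=L$ satisfies the lemma by (i)–(iii).

If $k\ge2$, take $G=[L,d,F]$. This is a switch of level $k-1$, since all its leaves are leaves of $F$ and hence related by $\simeq_{k-1}$. If $d$ holds for $\vec v'$, then $G(\vec v')=F(\vec v)$ directly. If $d$ fails, this equality follows from (iii) and (ii). Property 2 follows from (i), as $d$ fails for $\vec w'$. ∎

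### 3.3 The explorer and the controller

The *explorer* stores a tuple and executes instructions on request. Its visible labels are new *control labels*: the instructions, $\mathit{ok}$ and $\mathit{undo}$. It has three kinds of function symbols.

- $X_m$ has $m$ frozen arguments. We omit the subscript.
- $Y_{m,M}$ has $m$ frozen arguments, followed by a liquid one.
- $Z_{m,a}$ is used only in the modes based on $w$ or $\eta$. Only its last argument is liquid.

There are patience rules for the liquid arguments. The other rules are as follows, where $\vec x=x_1,\dots,x_m$. An argument $\{z\}$ is omitted in the modes based on $w$ or $d$.

$$
X(\vec x)\xrightarrow{(i,M)}Y_{m,M}(\vec x,x_i)\qquad
Y_{m,M}(\vec x,z)\xrightarrow{\mathit{undo}}X(\vec x)\qquad
Y_{m,\varepsilon}(\vec x,z)\xrightarrow{\mathit{ok}}X(\vec x,z)
$$

In the modes based on $d$, $qb$ or $b$, for each move $\alpha$:

$$
\frac{z\xrightarrow{\hat\alpha}y}{Y_{m,\alpha}(\vec x,z)\xrightarrow{\mathit{ok}}X(\vec x,\{z\},y)}
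$$

In the modes based on $w$ or $\eta$:

$$
\frac{z\xrightarrow{a}y}{Y_{m,a}(\vec x,z)\xrightarrow{\tau}Z_{m,a}(\vec x,\{z\},y)}\qquad
\begin{array}{l}
Z_{m,a}(\vec x,\{z\},y)\xrightarrow{\mathit{ok}}X(\vec x,\{z\},y)\\[2pt]
Z_{m,a}(\vec x,\{z\},y)\xrightarrow{\mathit{undo}}X(\vec x)
\end{array}
$$

In the stable modes:

$$
\frac{z\overset{\beta}{\nrightarrow}\ \text{ for all }\beta\in B\cup\{\tau\}}{Y_{m,B}(\vec x,z)\xrightarrow{\mathit{ok}}X(\vec x,z)}
$$

These rules satisfy Def. 8. Consider the states that $X(\vec w)$ reaches by an instruction $J$ followed by $\tau$-steps. Their only visible labels are $\mathit{undo}$ and $\mathit{ok}$. Each has exactly one $\mathit{undo}$-transition, to $X(\vec w)$. The targets of their $\mathit{ok}$-transitions are exactly the $X(\vec w')$ with $\vec w'$ an outcome of $J$ from $\vec w$.

The *controller* is an LTS with states $(D,F)$ and $(D,F,J)$. Here $D$ is a probe for 1-tuples, $F$ is a switch of level 1, and $J$ is an instruction. Both $F$ and $J$ refer only to entries present after executing $D$. The transitions are

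$$
(D,F)\xrightarrow{J}(D,F,J),\qquad (D,F,J)\xrightarrow{\mathit{undo}}(D,F),\qquad (D,F,J)\xrightarrow{\mathit{ok}}(DJ,F),
$$

and

$$
(D,F)\xrightarrow{\alpha}(D,G)\quad\text{if }F(\vec v)\xrightarrow{\hat\alpha}G(\vec v)\text{ for every outcome $\vec v$ of $D$, from any process.} \tag{3}
$$

The initial state $e_0$ has the empty probe. Its switch is the level-$n$ switch $[s,\{(1,\varphi)\},r]$, enclosed in one-element lists to give it level 1.

Let $K(p)$ be the parallel composition of $e_0$ and $X(p)$, synchronised on the control labels, with these labels then renamed into $\tau$.

This is a $\mu$-context. To see this, take a function symbol $(e,g)$ for each controller state $e$ and explorer symbol $g$, with the same liquid arguments as $g$. An explorer rule with a $\tau$-conclusion is copied with $e$ unchanged, so patience rules remain patience rules. An explorer rule with a control label is paired with each matching transition of $e$, and its conclusion is relabelled $\tau$. A transition (3) gives a rule without premises. All these rules satisfy Def. 8.

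*Proof of Thm. 12.* First let $\lambda=b$. Each state $P$ reachable from $K(p)$ has an associated probe $D$, switch $F$, and outcome $\vec w$ of $D$ from $p$. Either $P$ consists of $(D,F)$ and $X(\vec w)$, or it is in the middle of an instruction that started from that state. Define $\mathit{val}(P)=F(\vec w)$. Then $\mathit{val}(K(p))$ is $r$ if $p\models\varphi$, and $s$ otherwise. It suffices to show that the pairs $(P,\mathit{val}(P))$ and their inverses form a $b$-simulation. We use Lem. 3.

Let $P\xrightarrow{\alpha}P'$. If this step stems from (3), then $\mathit{val}(P)\xrightarrow{\hat\alpha}\mathit{val}(P')$. Any other step is labelled $\tau$, keeps $F$, and at most extends $\vec w$. So it preserves $\mathit{val}$.

Conversely, let $u=\mathit{val}(P)$ and $u\xrightarrow{\alpha}u'$. Take $E$, $\vec w'$ and $G$ from Lem. 17 for $F$ and $\vec w$. Then $P$ can proceed as follows.

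1. It undoes the current instruction, if there is one.
2. It executes $E$, reaching $(DE,F)$ and $X(\vec w')$.
3. It takes a $\tau$-step to $(DE,G)$. This is allowed by (3) and Lem. 17.1. Now $\vec w'$ selects the first leaf of $G$, which is $u$.
4. It follows the sequence of switches that Lem. 15 gives for $G$, again by (3).

Every step but the last is labelled $\tau$ and keeps the value $u$. The last is labelled $\alpha$ and leads to the value $u'$. This is the required answer.

For $\lambda\ne b$ we saturate the LTS of $r$ and $s$ (cf. [12]). Take a copy $p^\circ$ of each state $p$. Put $p^\circ\xrightarrow{\tau}q^\circ$ if $p\Rightarrow q$. Put $p^\circ\xrightarrow{a}q^\circ$ if $p$ reaches $q$ by an $a$-transition, preceded by $\Rightarrow$ if $\lambda\in\{w,d\}$ and followed by $\Rightarrow$ if $\lambda\in\{w,\eta\}$. The results of $\lambda$-moves are unchanged, so $p^\circ\approx_\lambda p$. Moreover, the copy of a $\lambda$-simulation is a $b$-simulation. Namely, a $\tau$-transition of the copy is answered by a single transition, and so is an $a$-transition if $\lambda\in\{w,d\}$. If $\lambda\in\{\eta,qb\}$, the move $a$ provides the intermediate state. By induction on $n$, $s\lesssim^\lambda_nr$ therefore implies $s^\circ\lesssim^b_nr^\circ$. Now apply the case $\lambda=b$ to $s^\circ$ and $r^\circ$, and use ${\approx_b}\subseteq{\approx_\lambda}$. ∎

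## 4 The precongruences of a format

We derive the classification in Sect. 4.1. In Sect. 4.2 we reduce its hypothesis to three operators, and in Sect. 4.3 we transfer it to strong semantics.

### 4.1 The classification

**Proposition 18.** Let $O\supseteq{\approx_\lambda}$ be a preorder, and let $R^\lambda_\iota$ be the largest $\lambda$-rung it includes. If $K(p)\ O\ K(q)$ for all $\mu$-conditionals $K$, then $p\ \overline R^\mu_\iota\ q$.

*Proof.* Let $n\ge1$ and $R^\lambda_\iota\subseteq{\lesssim^\lambda_n}$. Suppose some $\varphi\in\mathbb O^\mu_n$ is satisfied by $p$ but not by $q$. For arbitrary $s\lesssim^\lambda_nr$, Thm. 12 gives a conditional $K$ with

$$
r\approx_\lambda K(p)\ O\ K(q)\approx_\lambda s .
$$

So $O$ includes $\gtrsim^\lambda_n$. Hence ${\gtrsim^\lambda_n}\subseteq R^\lambda_\iota\subseteq{\lesssim^\lambda_n}$, contradicting Lem. 11.1. Thus $p\ \overline R^\mu_{n^+}\ q$.

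Symmetrically, $R^\lambda_\iota\subseteq{\gtrsim^\lambda_n}$ implies $p\ \overline R^\mu_{n^-}\ q$. By Def. 6, these two implications together give $p\ \overline R^\mu_\iota\ q$. ∎

**Theorem 19.** Let $\mu$ be $\kappa$ or $\kappa s$. Let $O\supseteq{\approx_\kappa}$ be any preorder, and let $R^\kappa_\iota$ be the largest $\kappa$-rung it includes. Then

$$
R^\mu_\iota\ \subseteq\ O^{[\mu]}\ \subseteq\ \overline R^\mu_\iota .
$$

On finitary processes, the coarsest precongruence for $\mathfrak F_\mu$ included in $O$ is therefore $R^\mu_\iota$.

*Proof.* $R^\mu_\iota$ is a precongruence by Prop. 10, and $R^\mu_\iota\subseteq R^\kappa_\iota\subseteq O$. This gives the first inclusion. The second is Prop. 18 with $\lambda=\kappa$. The last claim follows by Thm. 7. ∎

**Theorem 20.** Let $\kappa\in\{w,d,\eta,qb,b\}$. Let $\sqsubseteq$ be a precongruence for $\mathfrak F_\kappa$ that includes $\approx_\kappa$. There is exactly one $\iota$ with

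$$
R^\kappa_\iota\ \subseteq\ {\sqsubseteq}\ \subseteq\ \overline R^\kappa_\iota .
$$

On finitary processes, the precongruences for $\mathfrak F_\kappa$ that include $\approx_\kappa$ are thus exactly the $\kappa$-rungs.

*Proof.* Apply Thm. 19 to $O={\sqsubseteq}$, for which $O^{[\kappa]}=O$. Uniqueness follows from Thm. 7 and Lem. 11.1. Every rung occurs, by Prop. 10. ∎

**Corollary 21.** Among the precongruences for $\mathfrak F_\kappa$ that include $\approx_\kappa$:

1. the symmetric ones form a chain on finitary processes;
2. each is decidable in polynomial time on finite LTSs;
3. each one that relates no $\ell_n$ and $h_n$, in either order, equals $\approx_\kappa$ on finitary processes;
4. on all processes, $\lesssim^\kappa_n$ is the least one that contains the single pair $(\ell_n,h_n)$.

*Proof.* Claims 1 and 3 follow from Thm. 20 and Lem. 11.1. For claim 2, the results of moves are computable in polynomial time, and each rung is obtained from them by a fixed number of greatest fixed point computations. For claim 4, the rung of such a precongruence contains $(\ell_n,h_n)$. So it is not included in $\gtrsim_n$, and by (1) it includes $\lesssim_n$. ∎

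**Application to the stability-respecting format.** By Prop. 9, Thm. 19 with $\mu=qbs$ concerns the format of [8]. It solves the full abstraction problem for that format, on finitary processes, for every criterion that includes quasi-branching bisimilarity. We give two instances.

For weak trace inclusion the largest rung has index $1^+$. So the coarsest precongruence is $\lesssim^{qbs}_1$, a weak form of ready similarity. The same then holds for every preorder between $\lesssim^{qbs}_1$ and weak trace inclusion, such as inclusion of traces and stable failures.

Next suppose $O\supseteq{\approx_{qb}}$ agrees with strong bisimilarity on finite $\tau$-free processes. Then $\iota=\infty$ by Lem. 11.1, and the coarsest precongruence is $\approx_{qbs}$. This covers weak, delay and η-bisimilarity, as well as coupled similarity and contrasimilarity.

### 4.2 Three operators suffice

Let $A$ be infinite and $\mu=\kappa$ a plain mode. The set $C$ of control labels then has the cardinality of $A$. Fix an injection $j:A\uplus C\to A$, and consider the following operators, all within $\mathfrak F_\kappa$:

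- CSP parallel composition $\|$, with synchronisation set $j(C)$;
- a renaming $\varrho$ that sends $j(a)$ to $a$ and hides the labels in $j(C)$;
- the explorer $X_1$, with its control labels renamed by $j$.

The last is in effect a debugger, which takes snapshots of a running process and resumes from any of them.

**Theorem 22.** Let $A$ be infinite. Every preorder ${\sqsubseteq}\supseteq{\approx_\kappa}$ that is preserved by these three operators satisfies $R^\kappa_\iota\subseteq{\sqsubseteq}\subseteq\overline R^\kappa_\iota$ for exactly one $\iota$.

*Proof.* For each $\kappa$-conditional $K$, the process $K(p)$ is strongly bisimilar to $\varrho(j(e_0)\,\|\,X_1(p))$, where $j(e_0)$ is its controller renamed by $j$. So $\sqsubseteq$ is preserved by all $\kappa$-conditionals. Apply Lem. 11.2 and Prop. 18 to $O={\sqsubseteq}$. Uniqueness follows as in Thm. 20. ∎

### 4.3 Strong semantics and the tyft/tyxt format

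With lookahead, a probe can be executed within the premises of a single rule. Consider the *strong mode*, with one move for each label $\alpha$, whose results from $p$ are the $p'$ with $p\xrightarrow{\alpha}p'$. Its rungs are the nested simulation relations of [13] and strong bisimilarity. They are precongruences for the tyft/tyxt format ([13] and [4, Thm. 3]).

**Theorem 23.** Every semantics $\sqsubseteq$ that is a precongruence for all TSSs in tyft/tyxt format satisfies $R_\iota\subseteq{\sqsubseteq}\subseteq\overline R_\iota$ for exactly one rung $R_\iota$ of the strong mode.

*Proof.* Thm. 7 and Lem. 11 carry over, using $r+s$ in place of $\tau.r+\tau.s$. Define switches by means of the strong preorders $\lesssim_k$. Lem. 13 and Lem. 17 hold with the same proofs.

Take an $m$-ary function symbol $f_{m,F}$ for each switch $F$ of level 1 on $m$-tuples. A probe $E$ determines a set of premises: an instruction $(i,\beta)$ that creates entry $l$ gives $x_i\xrightarrow{\beta}x_l$. Include the tyft rule with these premises and the conclusion

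$$
f_{m,F}(x_1,\dots,x_m)\xrightarrow{\alpha}f_{m',G}(x_1,\dots,x_{m'})
$$

whenever $F(\vec v)\xrightarrow{\alpha}G(\vec v')$ for all $\vec v$ and all outcomes $\vec v'$ of $E$ from $\vec v$.

Relating $f_{m,F}(\vec w)$ to $F(\vec w)$ gives a strong bisimulation. One direction holds by construction. For the other, let $F(\vec w)\xrightarrow{\alpha}u'$. Bring this leaf to the front by Lem. 17. Then match the transition from leaf to leaf along (2). The new leaves form a switch $G$ for which the required rule is present.

So Thm. 12 holds up to strong bisimilarity, and the proof of Prop. 18 applies. ∎

## 5 Divergence

We write $\approx_b^{\Delta}$ and $\approx_b^{\Delta\top}$ for divergence-preserving and weakly divergence-preserving branching bisimilarity [8, Sect. 2.1]. The second is the largest branching bisimulation that relates divergent processes only to divergent ones. The first requires that a divergence through processes related to $q$ be matched by a divergence of $q$ through processes related to all of them. Both are congruences for $\mathfrak F_{qbs}$, by [8, Sect. 5.3] and Prop. 9.

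We show that the ladder still constrains semantics that observe divergence (Sect. 5.1), but that these semantics cannot be listed (Sect. 5.2).

### 5.1 Every precongruence has a level

Let $\Delta p$ be $p$ with a $\tau$-loop added to every state. This operator is within all our formats.

**Theorem 24.** Let $\sqsubseteq$ be a precongruence for $\mathfrak F_\mu$ that includes $\approx_b^\Delta$. There is exactly one $\iota$ such that ${\sqsubseteq}\subseteq\overline R^\mu_\iota$, and $\Delta p\sqsubseteq\Delta q$ whenever $p\,R^b_\iota\,q$.

*Proof.* Let $p\,O\,q$ iff $\Delta p\sqsubseteq\Delta q$. If $p\approx_bq$ then $\Delta p\approx_b^\Delta\Delta q$, since every divergence is matched by a loop. So $O\supseteq{\approx_b}$. Moreover, $p\sqsubseteq q$ implies $K(p)\,O\,K(q)$ for each $\mu$-conditional $K$. Existence now follows from Lem. 11.2 and Prop. 18, with $\lambda=b$.

Suppose $\iota$ and $\iota'$ both qualify. We have $\Delta p\approx_bp$, and the plain modes agree on $\tau$-free processes. So $R^b_\iota$ and $R^b_{\iota'}$ include each other on finite $\tau$-free processes. By Lem. 11.1, $\iota=\iota'$. ∎

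### 5.2 A continuum of congruences

An operator can inherit a $\tau$-loop from one argument or another. It cannot test whether two unstable arguments both have one. We use this to encode graph homomorphisms.

By Erdős [6], there are finite graphs whose girth and chromatic number are both arbitrarily large. Choose $G_0$ with chromatic number at least 3. Choose $G_{i+1}$ with girth and chromatic number larger than the number of vertices of $G_i$. For $i<j$ there is no homomorphism $G_j\to G_i$, by the chromatic numbers. There is no homomorphism $G_i\to G_j$ either, since its image would be a forest, and hence 2-colourable.

Fix $a\in A$. Let $\mathit{div}(p)$ be the set of $k\in\mathbb N$ such that $p$ has an infinite path whose sequence of visible labels is $a^k$. Let

$$
\mathcal D(p)=\{\mathit{div}(p')\mid p\Rightarrow\xrightarrow{a}\Rightarrow p'\}.
$$

Both $\mathit{div}$ and $\mathcal D$ are invariant under $\approx_b^{\Delta\top}$.

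For $\Theta\subseteq\mathbb N$, call a family $\mathcal E$ of subsets of $\mathbb N$ *$\Theta$-closed* if the following holds for each $i\in\Theta$ and $W\subseteq\mathbb N$. If the vertices $v$ of $G_i$ can be assigned sets $W_v\in\mathcal E$ such that $W_v\cup W_{v'}=W$ for every edge $vv'$, then $W\in\mathcal E$. Intersections of $\Theta$-closed families are $\Theta$-closed, so this defines a closure operator $\mathit{cl}_\Theta$. Put

$$
p\ O_\Theta\ q\quad\text{iff}\quad p\approx_{bs}q\ \text{ and }\ \mathit{cl}_\Theta\mathcal D(p)=\mathit{cl}_\Theta\mathcal D(q),
\qquad\qquad{\sim_\Theta}=O_\Theta^{[qbs]} .
$$

Then $\sim_\Theta$ is a congruence for $\mathfrak F_{qbs}$, it is included in $\approx_{bs}$, and it grows with $\Theta$. It includes $\approx_b^{\Delta\top}$, because that is a congruence included in $O_\Theta$.

Now fix one of the graphs, $G=G_g$. List as $N_0,\dots,N_l$ all sets of one or two vertices of $G$ that are not edges. Let $U=\{0,\dots,l\}$, and $S_v=\{i\in U\mid v\notin N_i\}$ for each vertex $v$. The $S_v$ are distinct proper subsets of $U$. For $v\neq v'$ we have

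$$
S_v\cup S_{v'}=\begin{cases}U&\text{if $vv'$ is an edge,}\\ U\setminus\{i\}&\text{if }\{v,v'\}=N_i.\end{cases} \tag{4}
$$

For $S\subseteq U$ and $i\in U$, define a process $(S,i)$ with the transitions

$$
(S,i)\xrightarrow{\tau}\mathbf 0,\qquad (S,i)\xrightarrow{a}(S,i+1)\ \text{ if }i<l,\qquad (S,i)\xrightarrow{\tau}(S,i)\ \text{ if }i\in S .
$$

So $\mathit{div}(S,0)=S$. Let

$$
p_G=\sum_v a.(S_v,0)\qquad\text{and}\qquad q_G=p_G+a.(U,0).
$$

We have $(S,i)\approx_{bs}(S',i)$ for all $S$ and $S'$, since these processes differ only in loops at unstable states. Hence $p_G\approx_{bs}q_G$.

**Lemma 25.** If $g\notin\Theta$, then $p_G\not\sim_\Theta q_G$.

*Proof.* The family $\mathcal D(p_G)$ consists of $\emptyset$ and the $S_v$, whereas $U\in\mathcal D(q_G)$. So it suffices to show that $\mathcal D(p_G)$ is $\Theta$-closed.

Suppose an assignment for some $G_j$ with $j\in\Theta$ yields $W\notin\mathcal D(p_G)$. Then the ends of each edge of $G_j$ receive sets $S_v$ and $S_{v'}$ with $v\ne v'$. If $W=U$, then (4) gives a homomorphism $G_j\to G$. Otherwise $W=U\setminus\{i\}$ for some $i$, and all edges are sent to the same pair $N_i$, so $G_j$ is 2-colourable. Both are impossible. ∎

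**Lemma 26.** If $g\in\Theta$, then $p_G\sim_\Theta q_G$.

*Proof.* Let $t$ be a $qbs$-context. We may assume that its process constants come from an LTS disjoint from the one just defined. Since $\mathfrak F_{qbs}$ is included in $\mathfrak F_{bs}$, Prop. 10 gives $t(p_G)\approx_{bs}t(q_G)$. It remains to compare the closures.

For a vertex $v$, let $\pi_v$ replace, in any closed term, the constant $q_G$ by $p_G$ and each constant $(U,i)$ by $(S_v,i)$. On constants, $\pi_v$ preserves the sets $I(\cdot)$, and it preserves all transitions except possibly the loops at the $(U,i)$. Call a transition of a term *idle* if it is derived from such a loop by patience rules alone. An idle transition is itself a $\tau$-loop.

By structural induction, $I(\pi_vP)=I(P)$, and each non-idle transition $P\xrightarrow{\alpha}P'$ gives $\pi_vP\xrightarrow{\alpha}\pi_vP'$. Here we use that only patience rules have positive $\tau$-premises, and that negative premises depend only on the sets $I(\cdot)$.

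We claim that for each closed term $P$ and each edge $vv'$ of $G$,

$$
\mathit{div}(P)=\mathit{div}(\pi_vP)\cup\mathit{div}(\pi_{v'}P). \tag{5}
$$

For $\subseteq$, take an infinite path from $P$ with visible labels $a^k$. If it has infinitely many non-idle steps, their images under $\pi_v$ form such a path from $\pi_vP$. Otherwise it reaches, after its $k$ visible steps, a term $P'$ with a liquid occurrence of some $(U,i)$. By (4) we may assume $i\in S_v$. Then $\pi_vP'$ has a $\tau$-loop, and is reachable from $\pi_vP$ with visible labels $a^k$.

For $\supseteq$, the pairs $(\pi_vz,z)$ and $(z,z)$ of constants form a strong simulation that preserves the sets $I(\cdot)$. By structural induction, so does its closure under the function symbols (cf. [5]). Hence $P$ can match every infinite path of $\pi_vP$, and likewise of $\pi_{v'}P$. This proves (5).

Let $t(q_G)\Rightarrow\xrightarrow{a}\Rightarrow P$. Then $t(p_G)\Rightarrow\xrightarrow{a}\Rightarrow\pi_vP$ for each $v$. Assign $\mathit{div}(\pi_vP)$ to $v$. By (5) and $g\in\Theta$, we obtain $\mathit{div}(P)\in\mathit{cl}_\Theta\mathcal D(t(p_G))$.

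Conversely, let $t(p_G)\Rightarrow\xrightarrow{a}\Rightarrow Q$, and let $P$ be $Q$ with $p_G$ replaced by $q_G$. This replacement preserves the sets $I(\cdot)$ and all transitions, so $t(q_G)\Rightarrow\xrightarrow{a}\Rightarrow P$. The term $Q$ contains neither $q_G$ nor any $(U,i)$, so $\pi_vP=Q$ for all $v$. By (5), $\mathit{div}(Q)=\mathit{div}(P)\in\mathcal D(t(q_G))$. Hence the two closures are equal. ∎

So $p_{G_g}\sim_\Theta q_{G_g}$ iff $g\in\Theta$. With Prop. 9 this yields the following theorem.

**Theorem 27.** The congruences for the stability-respecting branching bisimulation format that lie between $\approx_b^{\Delta\top}$ and $\approx_{bs}$ include a copy of the partial order $(\mathcal P(\mathbb N),\subseteq)$. Its members differ already on finite-state processes with one visible action. In particular, all but countably many of them are undecidable on finite LTSs. ∎

## 6 Related work

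The closest results are those of Valmari. In [16] he found all 40 stuttering-insensitive linear-time congruences for action prefix, hiding, relational renaming and parallel composition. In [17] he treated the regions below stability-preserving fair testing and CFFD. Roscoe [14] determined the coarsest models in the hierarchy of CSP models. We share with these works the pattern of showing that a congruence either preserves some information or makes a large class of identifications. They use fewer operators than we do, since the explorer copies running processes. In return, our classification covers preorders and extends to bisimilarity.

Bloom, Istrail and Meyer [5] identified ready simulation equivalence as the completed trace congruence of the GSOS format. Groote and Vaandrager [13] introduced the nested simulations, and identified 2-nested simulation equivalence as the completed trace congruence of the pure tyft/tyxt format. Ulidowski [15] studied the corresponding question for his ISOS format with silent steps. These results each fix one notion of observation, whereas Thm. 19 ranges over all preorders that include the relevant bisimilarity.

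Testing modal formulas by contexts that copy their argument goes back to [1, 5, 13]. The new element in Thm. 12 is that the two outcomes are prescribed up to bisimilarity, and may be any pair in $\lesssim_n$. The dichotomy in Prop. 18 and the shape of (1) are analogous to Wadge's lemma in descriptive set theory [18]. The proof of Prop. 10 follows the usual congruence proofs for the cool formats [3, 11].

## 7 Conclusions

On finitary processes, the formats for the weak bisimilarities admit no coarser compositional semantics than the nested simulation relations. The same holds for the tyft/tyxt format and strong bisimilarity. In particular, every such semantics has a modal characterisation on these processes, so the assumption that underlies modal decomposition costs no generality there. For the stability-respecting format, the nested ready simulations are the coarsest precongruences inside all preorders that include quasi-branching bisimilarity. With divergence, no countable catalogue of congruences is possible.

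The results have three limits. First, on processes that are not finitary, Thm. 20 locates a precongruence in an interval and does not describe that interval. Second, the controllers are infinite, so we use that a semantics is defined and compositional also on infinite-state processes. Third, a precongruence that observes stability but does not arise as in Thm. 19 is only assigned a level, by Thm. 24. We leave open the full description of those precongruences, and the classification for the rooted formats.

## Appendix A. Modal characterisations

We prove Thm. 7. It suffices to treat the indices $n^+$ and $\infty$.

Let $p\lesssim_nq$ and $p\models\varphi$, with $\varphi\in\mathbb O_n$. We show $q\models\varphi$ by induction on $n$ and then on $\varphi$. The cases $\top$ and $\wedge$ are immediate. The case $\langle M\rangle\vec\varphi$ uses that $\lesssim_n$ is a simulation. The case $\neg\psi$ uses $q\lesssim_{n-1}p$. So $R_{n^+}\subseteq\overline R_{n^+}$ for all $n$, and therefore also $R_\infty\subseteq\overline R_\infty$.

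For the converse, let $\mathbb L$ be $\mathbb O_n$ with $n\geq1$, or $\bigcup_n\mathbb O_n$. The sets $\mathbb O_n$ increase with $n$, so $\mathbb L$ is closed under finite conjunction and the modalities. For finitary $p$ and $q$, let $p\,\mathcal R\,q$ if $q$ satisfies every formula of $\mathbb L$ that $p$ satisfies.

Suppose $p\,\mathcal R\,q$, and some result $\vec p$ of a move $M$ from $p$ is not matched from $q$. For each of the finitely many results $\vec q$ of $M$ from $q$, choose a component $i$ and a formula of $\mathbb L$ that is satisfied by $p_i$ but not by $q_i$. Let $\varphi_i$ be the conjunction of the formulas chosen for component $i$. Then $\langle M\rangle\vec\varphi$ is satisfied by $p$ but not by $q$, a contradiction. So $\mathcal R$ is a simulation.

If $\mathbb L=\mathbb O_n$, then $\mathbb L$ contains the negations of the formulas in $\mathbb O_{n-1}$. By induction on $n$, $\mathcal R\subseteq{\gtrsim_{n-1}}$, and hence $\mathcal R\subseteq{\lesssim_n}$. If $\mathbb L=\bigcup_n\mathbb O_n$, then $\mathbb L$ is closed under negation. So $\mathcal R$ is symmetric, and hence $\mathcal R\subseteq{\approx}$. ∎
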